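# Strength amplitude and critical index of random planar fuse networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the current at which the first fuse burns in a randomly diluted square network of side $M$. At every dilution below the percolation threshold, the yield current density is $\log\log M/\log M$ times an amplitude fixed by the conductivity and the correlation length. We obtain this amplitude exactly for a periodic network loaded in its weakest direction, and within a factor $\sqrt2$ for a network between bus bars. It follows that the critical index of strength equals the correlation length index, $t=\nu$, for every distribution of conductances bounded away from zero and infinity.

## I. Introduction

Networks of fuses serve as models of electrical and dielectric breakdown, of brittle fracture, and of the weakening of porous bone [1–3]. Their conductivity is a bulk average, but their strength is decided by one bond near the worst defect. Strength therefore depends both on the size $M$ of the sample and on the distance of the dilution $p$ from its threshold $p_0$.

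Espinoza Ortiz and Gunaratne [1] conjectured a closed form for this dependence. Fitting it to simulations, they estimated the critical index as $t=1.066\pm0.056$ and reported that it changes with the type of damage. An older heuristic picture, due to Duxbury, Beale and Leath [4], predicts a strength proportional to $(p_0-p)^\nu/\log M$. Within that picture, two collinear cracks separated by a narrow neck were proposed as the critical defect [5,6].

Less has been proved. Chayes and Chayes [7] related $\nu$ to the largest flow that the network can carry when current may be routed freely. This bounds the yield current from one side and shows no size effect. For currents that obey Kirchhoff's laws, homogenization theory [8–10] bounds the largest current by an unspecified power of $\log M$, without control of the dependence on $p$.

The index $t$ is contained in the amplitude of the size effect, so the order of magnitude in $M$ does not determine it. This article computes the amplitude. The main step shows that no arrangement of cracks, however branched or fragmented, is more dangerous than a straight crack of the same total length. The resulting formula is, to our knowledge, new, as is the proof that $t=\nu$ for the first failure.

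Section II sets up the model and states the formula. Section III proves it and applies it to several kinds of damage. Section IV gives the conclusions.

## II. The Model

Each bond of the square lattice is removed independently with probability $0<p<p_0=1/2$. The remaining bonds have independent, identically distributed conductances $c_e$, whose support has endpoints $0<c_-\le c_+<\infty$. A bond fails when its voltage reaches $V_b$. We write $\sigma=\sigma(p)\in(0,c_+]$ for the effective conductivity of the infinite network.

We consider two samples. The *bus-bar* sample has $M$ columns of $M$ bonds between two electrodes, with free sides. The *periodic* sample is an $M\times M$ torus carrying a mean current in any prescribed direction. In both cases, $\mathbf n$ is a unit vector perpendicular to the mean current.

Let $\tau_M(p)$ be the mean current density at the first failure, divided by $V_b$, and set it to zero if the sample does not conduct. If $j_e$ are the bond currents at unit mean current density, then
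$$1/\tau_M=\max_{e:\,c_e>0}|j_e|/c_e .$$
For unit conductances and bus bars, $\tau_M=I_{yield}(p)/I_{yield}(0)$. The conjecture of Ref. [1] is
$$\tau_M=\frac1{1+a_1y^{t/2}+a_2y^t},\qquad y=\frac{\log M^2}{\log(p_0/p)}.\tag{1}$$

The dual bonds that cross removed bonds form a subcritical percolation. We call its clusters *cracks*. The correlation length in direction $\mathbf n$ is defined by
$$1/\xi(\mathbf n)=-\lim_{s\to\infty}s^{-1}\log P(0\text{ and }s\mathbf n\text{ lie in the same crack}),$$
with $s\mathbf n$ rounded to the dual lattice. Write $\xi$ for its value along an axis and $\xi^*$ for its maximum. The decay rate is a norm with the symmetries of the lattice, and the connection probability at distance $s$ is at most $e^{-s/\xi^*}$ [11]. Convexity and symmetry give
$$\xi/\sqrt2\le\xi(\mathbf n)\le\xi^*\le\sqrt2\,\xi.\tag{2}$$

**Theorem.** *Let*
$$A=\frac{c_-}{2\pi}\Big(1+\frac{\sigma}{c_+}\Big).$$
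*For every $\eta>0$ there is $c>0$ such that, for all large $M$ and with probability at least $1-M^{-c}$,*
$$\frac{A-\eta}{\xi^*}\ \le\ \tau_M(p)\,\frac{\log M}{\log\log M}\ \le\ \frac{A+\eta}{\xi(\mathbf n)}.\tag{3}$$
*The same bounds hold for the mean of $\tau_M$.*

The two sides agree when $\mathbf n$ maximizes the correlation length. Thus a periodic network of unit conductances, loaded in its weakest direction, obeys
$$\tau_M(p)\sim\frac{1+\sigma(p)}{2\pi\,\xi^*(p)}\,\frac{\log\log M}{\log M}\qquad\text{for every }0<p<p_0.\tag{4}$$

The following picture guides the proof. Put $\ell=\log M$. The longest crack has length about $2\xi\ell$, and the voltage across its middle is $2\xi\ell/\sigma$. A single bond bridging it is fed through a resistance logarithmic in $\ell$. Among so many possible defects, some are undamaged out to radius nearly $\sqrt\ell$. Half of the logarithm therefore sees conductivity $c_+$ and half sees $\sigma$, which gives the resistance $\pi^{-1}(1/c_++1/\sigma)\log\ell$.

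## III. Results and Discussions

We use the coordinate $z=x_1+ix_2$, with the real axis along $\mathbf n$, and impose unit mean current density. We fix a small $\eta$ and let $M\to\infty$. Constants $C,c$ may depend on $p$, $\eta$ and the conductance law. They enter the final bounds only through vanishing errors.

At scale $R$, the notation $X\lesssim Y$ means $X\le C(\log R)^CY$. A disc of radius $R$ is denoted $B_R$, and $U^h$ is the $h$-neighborhood of $U$. A subscript $m$ denotes convolution with a smooth radial probability density $\zeta_m=m^{-2}\zeta(\cdot/m)$ supported in $B_m$.

We need three classical facts about the logarithmic capacity of continua, that is, of compact connected sets.

* **(C1)** If $K$ and $K'$ intersect, then $\operatorname{cap}(K\cup K')\le\operatorname{cap}K+\operatorname{cap}K'$. This is Schiffer's theorem [12].
* **(C2)** A segment has capacity one quarter of its length. Every continuum has area at most $\pi(\operatorname{cap}K)^2$ and diameter at most $4\operatorname{cap}K$. Koebe's growth theorem gives $\operatorname{cap}K^h\le\operatorname{cap}K\,\exp\sqrt{h/\operatorname{cap}K}$ [13].
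* **(C3)** Let $f$ map $|w|>1$ conformally onto the exterior of $K$, fixing infinity. There is a universal $C_1$ such that, for $s>0$ and $0<q\le1$,
$$\int_0^{2\pi}|f'(e^{s+i\theta})|^{-q}\,d\theta\le C_1(\operatorname{cap}K)^{-q}\,(1+s^{-C_1q^2}).$$
This is Makarov's inequality for Bloch functions, applied to $\log f'$ ([14]; [13], Chapter 8).

### A. The complex potential

Extend the periodic sample to the plane by translation, and the bus-bar sample by reflection in its four sides. Give conductance $c_+$ to the bonds that lie on an electrode or cross a free side. By symmetry they carry no current.

Let $\phi$ be the potential. Where it is undetermined, fix it by giving the removed bonds a conductance that tends to zero. Let $\psi$ be the stream function on the dual nodes, whose increment across each bond is the current in that bond. We orient it so that $\partial_1\psi=c\,\partial_2\phi$ in a uniform medium. It is constant on every crack. We call $\Phi=\psi+i\sigma\phi$ a *pair* in any region where the increments are related in this way.

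Cut the plane into squares of side $1/2$ centered at the nodes, the dual nodes and the bond midpoints. Make $\phi$ constant on node squares, linear along the bond on bond squares, and bilinear on the others. Extend $\psi$ in the same way from the dual lattice. Then $\Phi$ is Lipschitz, and it maps the square of each current-carrying bond onto a rectangle. This is the tiling of Brooks, Smith, Stone and Tutte [15]. It has four properties.

**(P1)** For two pairs, $d\psi\wedge d\phi'=d\psi'\wedge d\phi$. Indeed, both forms vanish off the bond squares and have density $4c_e\nabla_e\phi\,\nabla_e\phi'$ on them. Hence the Jacobian $J$ of $\Phi$ is nonnegative, and $\mathcal E(U)=\int_UJ$ is $\sigma$ times the power dissipated in $U$. Also $\|\nabla\psi\|_{L^2(U)}^2\le C\mathcal E(U^1)$.

**(P2)** Both $\phi$ and $\psi$ obey the maximum principle on every bounded region. This holds when all conductances are positive, and it survives the limit and the interpolation.

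**(P3)** We have $\Phi=\Lambda z+\text{periodic}$, where $\Lambda$ is real-linear, $\operatorname{Re}\Lambda z=\operatorname{Re}z$ and $\det\Lambda>0$. So $\Phi$ has degree one. Since $J\ge0$, almost every point has exactly one preimage.

**(P4)** If $\phi$ varies by at most $H$ over the ends of the current-carrying bonds in $B_R$, then $\mathcal E(B_\rho)\le CH^2/\log(R/\rho)$ for $C\le\rho\le3R/4$. This is Caccioppoli's inequality with a logarithmic cutoff.

### B. Good cells and long cracks

Our input from homogenization is the following. For each unit vector $v$, the infinite cluster carries an equilibrium potential $v\cdot x+\chi(x)$ for which two quantities have uniformly stretched exponential tails:

* $|\chi(x)-\chi(y)|/\sqrt{\log(2+|x-y|)}$, for $x,y$ in the cluster ([9], Theorem 1; [8], Remark 1.1);
* $R\,|\bar j_R-\sigma v|$, where $\bar j_R$ is the current density averaged over a square of side $R$ ([10], Proposition 1.1).

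Tile the plane by *cells* $Q$ of side $m$, and let $\hat Q$ be the concentric disc of radius $4m$. Call $Q$ *good* if, for every $|\lambda|=1$, there is a pair $\Phi^\lambda$ on $\hat Q$ with $|\Phi^\lambda-\lambda z|\le m^{3/4}$. Goodness depends only on the bonds in $\hat Q$.

A cell is bad with probability $O(m^{-100})$. The first estimate controls $\phi^\lambda$, which we take constant on each finite cluster. It also bounds every bond current by a power of $\log m$. Averaging $\psi^\lambda$ over squares of side $\sqrt m$ therefore changes it by at most $\sqrt m$ times logarithms. By the second estimate, the averaged function is equally close to a translate of $\operatorname{Re}\lambda z$.

**Lemma 1.** *Let $Q$ be good, let $\Phi$ be any pair on $\hat Q$, and put $G_Q=m^{-1}\|\nabla\Phi\|_{L^2(\hat Q)}$. Then on $Q$,*
$$|\bar\partial\Phi_m|\le Cm^{-1/4}G_Q,\qquad|\nabla\psi_m|\le J_m^{1/2}+Cm^{-5/4}\mathcal E(\hat Q)^{1/2}.$$
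*In particular, the operator norm of $D\Phi_m$ is at most $J_m^{1/2}+Cm^{-1/4}G_Q$.*

*Proof.* Write $v=\sigma\phi$ and $\lambda=\lambda_1+i\lambda_2$, and center $\zeta_m$ at the point considered. Integration by parts gives
$$\int\zeta_m\,d\psi\wedge dv^\lambda=\lambda_1\partial_1\psi_m-\lambda_2\partial_2\psi_m+O\big(m^{-5/4}\|\nabla\psi\|_{L^2(B_m)}\big),$$
$$\int\zeta_m\,d\psi^\lambda\wedge dv=\lambda_1\partial_2v_m+\lambda_2\partial_1v_m+O\big(m^{-5/4}\|\nabla v\|_{L^2(B_m)}\big).$$
The left sides agree by (P1), which proves the first bound.

Next apply the first identity to $\Phi^\lambda$ itself. By (P4), $\|\nabla\psi^\lambda\|_{L^2(B_m)}\le Cm$, so $\int\zeta_m\,d\psi^\lambda\wedge dv^\lambda=1+O(m^{-1/4})$. The form in (P1) is symmetric and nonnegative. Cauchy–Schwarz and a maximization over $\lambda$ now give the second bound. ∎

**Lemma 2.** *With probability at least $1-M^{-c}$, the following hold for discs with any center.*

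*(a) Bad cells cover an area at most $CR^2/m$ in $B_R$ in each of two cases: $m=R^{1/10}$ with $\ell\le R\le CM^2$, and $m=\log\ell$ with $\ell^{1/2}(\log\ell)^2\le R\le\ell$.*

*(b) For $\ell\le R\le M^2$, there is a union $\mathcal N$ of discs of radius $3(\log R)^2$, with radii summing to at most $C\ell$, that contains the $2$-neighborhood of every crack of diameter above $2(\log R)^3$ meeting $B_{10R}$. If $R\le\ell^2$, then $\mathcal N$ is a union of at most $C\ell$ continua whose capacities sum to at most $(\frac12+\eta)\xi^*\ell$.*

*Proof.* It suffices to consider integer centers, radii and values of $m$.

(a) Cells whose discs meet a mirror line cover an area $O(R^2/m)$. For $R\le M/10$, the other cells split into boundedly many classes, within each of which goodness is independent. By Chernoff's bound, a class has more than $R^2/m^3$ bad cells with probability at most $e^{-R^2/m^3}\le e^{-\ell\log\ell}$. Take a union bound, and cover larger discs by discs of radius $M/10$.

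(b) We may assume that no crack has diameter above $C\ell$. Then $\mathcal N$ can be taken empty for $R>\sqrt M$. For smaller $R$ we use a tree skeleton, as in Ref. [16].

Put $s=(\log R)^2$, and consider a crack of the original sample with diameter above $(\log R)^3$. Choose a vertex $x_1$ in it. Given $x_1,\dots,x_k$, let $V_k$ be the union of the discs of radius $s+1$ about them. If some vertex of the crack is farther than $2s+2$ from all these points, take a path in the crack from $x_1$ to that vertex. Let $x_{k+1}$ be the first vertex after the last visit of this path to $V_k$.

Each point is within $s+2$ of an earlier one. Each also starts a path of removed bonds reaching distance $s$, and these paths are disjoint, because the $(k+1)$st can be taken in $V_{k+1}\setminus V_k$. By the van den Berg–Kesten inequality [11], the probability of finding $k$ such points in a given disc $B_{CR}$, counting all cracks together, is at most
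$$\big(CR^2s\,e^{-s/\xi^*}\big)^k=e^{-(1-o(1))ks/\xi^*}.$$

Of the discs $B_{CR}$, at most $M^2$ inequivalent ones meet no mirror line, $O(MR)$ meet one, and $O(R^2)$ meet two. Reflection multiplies the number of points by at most $1$, $2$ and $4$, respectively. A union bound shows that the total number $k$ of points, images included, satisfies
$$ks\le(1+\eta)\,\xi^*\max(2\ell,\ 2\ell+2\log R,\ 8\log R)\qquad(R\le\ell^2),$$
and $ks\le C\ell$ in general. A crack of the extended network consists of at most two images of one original crack, so every crack named in the lemma has been counted.

Let $\mathcal N$ be the union of the discs of radius $3s$ about the points. The $k'$ discs of one crack form a continuum within $3s$ of a polygonal tree. This tree has length at most $k'(s+2)$ and diameter much larger than $s$. By (C1) and (C2), the continuum has capacity at most $(1+o(1))k's/4$. Summing proves the claim. ∎

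From now on we work on the event of Lemma 2. A short crack is surrounded by a circuit of conducting bonds, and each bond belongs to at most two such circuits. By (P2), the voltage across a removed bond of the crack is at most the sum of the absolute voltages along its circuit. Therefore
$$\|\nabla\Phi\|^2_{L^2(B_{4R}\setminus\mathcal N)}\lesssim\mathcal E(B_{5R}).\tag{5}$$

### C. The field far from a defect

**Lemma 3.** *Fix $0<\gamma<1/400$, and put $\kappa=\gamma/50$ and $R=\ell^{1+\gamma}$. Then $\operatorname{osc}_{B_R}(\Phi-z)\le R^{1-\kappa}$ for every center.*

*Proof.* First let $\ell^{1+\gamma}\le R\le M^2$ and $m=R^{1/10}$, and suppose that $\operatorname{osc}_{B_{10R}}\Phi\le HR$. We claim that every smooth $h$ supported in $B_{2R}$ satisfies
$$\Big|\int\Phi\,\bar\partial h\Big|\le HR^{2-\gamma/2}\big(\|h\|_\infty+R\|\nabla h\|_\infty\big).\tag{6}$$

Let $\hat\Phi$ be obtained by replacing $\Phi$ on $\mathcal N$ by its value at the center. Then $\|\hat\Phi-\Phi\|_{L^1(B_{4R})}\lesssim H\ell R$. By (P4) and (5), the total variation of $\hat\Phi$ in $B_{4R}$ is $\lesssim HR^2$, of which at most $CH\ell R$ lies on $\partial\mathcal N$. Replacing $\Phi$ by $\hat\Phi_m$ in (6) thus costs $\lesssim mHR^2\|\nabla h\|_\infty$.

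By Lemma 1, good cells whose discs avoid $\mathcal N$ contribute $\lesssim m^{-1/4}HR^2$ to $\int|\bar\partial\hat\Phi_m|$. The other cells have area $O(R^2/m)$, so they contribute $\lesssim m^{-1/2}HR^2+H\ell R$. Since $\ell/R\le R^{-\gamma/(1+\gamma)}$, this proves (6).

We now show, by downward induction on $R=2^k\ell^{1+\gamma}\le M^2$, that for all centers
$$|D\Phi_R-\mathrm{Id}|\le C_0R^{-\gamma/2},\qquad\operatorname{osc}_{B_R}(\Phi-z)\le R^{1-\kappa}.\tag{7}$$

A period of the network has $\mathcal E\le C\|\Lambda\|^2M^2$. At scale $M$ the set $\mathcal N$ is empty. Applying (5) to select a circle, and then (P2), shows that the periodic part of $\Phi$ oscillates by $\lesssim\|\Lambda\|M$. At the largest $R$ we may therefore use (6) with $H=C\|\Lambda\|$ and $h=\zeta_R$. It gives $|\bar\partial(\Lambda z)|\le C\|\Lambda\|R^{-\gamma/2}$. Together with $\operatorname{Re}\Lambda z=\operatorname{Re}z$, this starts the induction.

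Assume (7) at scale $2R$, so that (6) holds with $H=C$. For $\rho\le R$, radial symmetry gives $\zeta_\rho-\zeta_{2R}=4\bar\partial\partial F$, with $F$ supported in $B_{2R}$ and $|\nabla^kF|\le C\rho^{-k}$ for $k=2,3$. Taking second derivatives of $F$ for $h$, we obtain
$$|D\Phi_\rho-D\Phi_{2R}|\le CR^{-\gamma/2}(R/\rho)^3 .$$
The choice $\rho=R$ gives the first part of (7), provided $C_0$ is large.

For the second part take $\rho=\epsilon R$ with $\epsilon=R^{-\gamma/8}$. Then $|D\Phi_\rho-\mathrm{Id}|\le C\epsilon$. By the bound on the variation of $\hat\Phi$, the function $\Psi=\Phi-z-\text{const}$ has $\|\Psi\|_{L^1(B_{2R})}\lesssim\epsilon R^3$. Around any point of $B_R$, averaging over radii provides a circle of radius comparable to $\epsilon^{1/5}R$ that avoids $\mathcal N$ and on which
$$\|\Psi\|_1\lesssim\epsilon^{4/5}R^2,\qquad\|\nabla\Psi\|_2^2\lesssim\epsilon^{-1/5}R .$$
The one-dimensional inequality
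$$\sup|\Psi|\le C\|\Psi\|_1^{1/3}\|\nabla\Psi\|_2^{2/3}+C\|\Psi\|_1/\text{length}$$
gives $|\Psi|\lesssim\epsilon^{1/5}R$ on the circle. By (P2), the same bound holds at its center. ∎

### D. The largest voltage that cracks can produce

The next lemma is a conformal version of the ball construction of Jerrard and Sandier [17].

**Lemma 4.** *Let $K_0,\dots,K_k$ be nondegenerate continua with $\sum\operatorname{cap}K_l\le S$, and let $T>0$. There are a continuum $\Omega\supset K_0$ and a function $u\in H^1_{loc}$ such that:*

* *$e^T\operatorname{cap}K_0\le\operatorname{cap}\Omega\le e^TS$;*
* *$u=0$ on $K_0$, $u=T$ outside $\Omega$, and $u$ is constant on every $K_l$;*
* *for each small fixed $q>0$,*
$$\int|\nabla u|^2=2\pi T,\qquad\int|\nabla u|^{2+q}\le C(1+T)(k+1)^{C_1q^2}(\operatorname{cap}K_0)^{-q}.$$

*Proof.* Start from $K_0$. Repeatedly adjoin any $K_l$ that meets the current set, and fill in the holes. Let $g$ be the Green function of the exterior of the resulting set, extended by zero. Grow the set to $\{g\le s\}$, stopping when it meets an unused $K_l$. Repeat these two operations until the levels $s_1,s_2,\dots$ sum to $T$, and put $u=\sum_i\min(g_i,s_i)$.

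Growth multiplies the capacity by $e^{s_i}$. By (C1), adjoining $K_l$ adds at most $\operatorname{cap}K_l$. This gives the bounds on $\operatorname{cap}\Omega$.

The rings $\{0<g_i<s_i\}$ are disjoint and meet no $K_l$. Each has Dirichlet integral $2\pi s_i$. In conformal coordinates, (C3) bounds the integral of $|\nabla g_i|^{2+q}$ over the ring by $C(\operatorname{cap}K_0)^{-q}(s_i+s_i^{1-C_1q^2})$. There are at most $k+1$ rings, and Hölder's inequality finishes the proof. ∎

**Lemma 5.** *Let $r=\ell/\log\ell$. Over the ends of the current-carrying bonds in any disc $B_{r-1}$, the function $\sigma\phi$ varies by at most $(2+5\eta)\xi^*\ell$.*

*Proof.* Center the disc at $0$. Take generic points $w_1,w_2$ in the rectangles of two such bonds, and put $L=|w_1-w_2|$. It suffices to bound $L$, and we may assume $L\ge r$.

Fix $q$ with $C_1q\le1/200$, and then fix $\gamma<q/1000$. Let $R=\ell^{1+\gamma}$ and $m=R^{1/10}$. By Lemma 3, (P4) and (5), we have $L=o(R)$ and $\|\nabla\Phi\|_{L^2(B_{2R}\setminus\mathcal N)}\lesssim R$.

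Apply Lemma 4 to $K_0=\overline{B}_{2r}$ and the continua of $\mathcal N$, with
$$S=2r+(\tfrac12+\eta)\xi^*\ell,\qquad e^TS=R/10 .$$
Then $\Omega\subset B_{R/2}$ and $T\le C\log\ell$. We will show that $L\le(4+o(1))S$, by comparing $u$ with an angle in the image plane.

*The angle.* Define $W(w)$ by
$$w=\frac{w_1+w_2}2+\frac{w_1-w_2}4\Big(W+\frac1W\Big).$$
Then $|\nabla\arg W|=\varrho(w):=|(w-w_1)(w-w_2)|^{-1/2}$. By (P3), on $|z|\ge r$ the map $\Phi$ omits $w_1$ and $w_2$, and it winds once around each. So $W(\Phi(z))$ has a continuous branch there, with winding number one.

To remove the singularities of $\varrho$, put $\delta=(\log\ell)^{-2}$. Choose a smooth $\Xi$ with $\Xi(\theta+\pi)=\Xi(\theta)+\pi$ that is constant within $\delta$ of each multiple of $\pi$, with $0\le\Xi'\le1+C\delta$ and $|\Xi''|\le C/\delta$. Let $\Theta=\Xi(\arg W(\Phi))$. The form
$$\omega=d\Theta=X\cdot d\Phi$$
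is closed and has period $2\pi$. Its coefficient $X$ vanishes when $\Phi$ is within $c\delta^2L$ of $w_1$ or $w_2$. Hence $|X|\le(1+C\delta)\varrho(\Phi)$ and $|X|\lesssim1/\ell$. On a connected set where $\Phi$ oscillates by $h\le\sqrt\ell$, the coefficient oscillates by $\lesssim h/\ell^2$.

*Exceptional cells.* Call a cell in $B_R$ exceptional if it is bad, if $\hat Q$ meets $\mathcal N$, or if $G_Q>m^{1/8}$. Let $I$ be the $m$-neighborhood of these cells. By Lemma 2 and Chebyshev's inequality,
$$|I|\lesssim R^2m^{-1/4}\le\ell^{2-1/50}.$$
Hölder's inequality and Lemma 4 then give
$$\|\nabla u\|_{L^2(I)}^{2+q}\le|I|^{q/2}\int|\nabla u|^{2+q}\lesssim\ell^{-q/100+C_1q^2}\le\ell^{-q/200}.\tag{8}$$

Let $z$, with $|z|\ge2r$, lie in any other cell. By (P2) applied to a suitable circle, $\Phi$ oscillates by at most $CmG_Q$ on the disc of radius $m$ about $z$. Freezing $X$ on this disc and using Lemma 1, we find
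$$|\omega_m|-\big((|X|^2J)_m\big)^{1/2}\lesssim\ell^{-1}m^{-1/8},\qquad|\Theta_m-\Theta|\lesssim mG_Q/\ell.\tag{9}$$

*The comparison.* Let $\chi=\min(1,\operatorname{dist}(z,\text{exceptional cells})/m)$. The form
$$\omega'=\omega+d\big(\chi(\Theta_m-\Theta)\big)=\chi\,\omega_m+(1-\chi)\,\omega+(\Theta_m-\Theta)\,d\chi$$
is closed and has period $2\pi$. So $2\pi T=\int du\wedge\omega'$.

The last two terms of $\omega'$ are supported in $I$, and $\nabla u=0$ almost everywhere on $\mathcal N$. By (8) and (9), they contribute $\lesssim\|\nabla u\|_{L^2(I)}R/\ell\le\ell^{-c}$. For the first term, use (9), Cauchy–Schwarz, and the change of variables permitted by (P3). This gives
$$2\pi T\le(1+C\delta)\sqrt{2\pi T}\,\Big(\int_{\Phi(\Omega^m)}\varrho^2\Big)^{1/2}+\ell^{-c}.\tag{10}$$

By Lemma 3, $\Phi(\Omega^m)$ lies within $2R^{1-\kappa}$ of a translate of $\Omega$. By (C2), its area is at most $\pi b^2$, where $b=(1+o(1))e^TS$. Compare it with the ellipse of area $\pi b^2$ and foci $w_1,w_2$. Since $L=o(b)$, we have $\varrho^2\ge(1-o(1))/b^2$ inside the ellipse and $\varrho^2\le(1+o(1))/b^2$ outside it. The integral of $\varrho^2$ over the ellipse is $2\pi\log(4b/L)+o(1)$. Hence
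$$\int_{\Phi(\Omega^m)}\varrho^2\le2\pi\big(T+\log(4S/L)\big)+o(1).$$
Insert this in (10). Since $\delta\log\ell\to0$, we obtain $\log(4S/L)\ge-o(1)$. ∎

### E. No bond fails earlier

Let a bond $e$ carry current $j>0$, with potentials $t_+>t_-$ at its ends. Let $\mathcal C$ be the effective conductance between these two ends, wired together, and the exterior of the disc $B_{r/2}$ about $e$. Let $t_++h_+$ and $t_--h_-$ be the extreme potentials at the ends of current-carrying bonds in $B_{r-1}$.

On the network of current-carrying bonds in this disc, consider
$$F=\frac{(\phi-t_+)_+}{h_+}+\frac{(t_--\phi)_+}{h_-}.$$
It is subharmonic, is at most one, and vanishes at both ends of $e$. A current of at least $j$ enters the upper end from higher potentials, and at least $j$ leaves the lower end toward lower ones. The flux of $F$ into the two ends is therefore at least $j(1/h_++1/h_-)$.

On the other hand, $F$ lies below the harmonic function that is $0$ at the two ends and $1$ outside $B_{r/2}$. By Rayleigh monotonicity, its flux is at most $\mathcal C$. Lemma 5 now gives
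$$j\le\frac{\mathcal C}4(h_++h_-)\le\frac{\mathcal C}{4}\,\frac{(2+5\eta)\xi^*\ell}{\sigma}.\tag{11}$$

To bound $\mathcal C$, send a unit current from the wired ends to the exterior. It dissipates the power $1/\mathcal C$. Put $\rho=\ell^{1/2}(\log\ell)^2$ and $m=\log\ell$.

Inside $B_\rho$, pair this flow with the lattice gradient of $\log|z|$, whose squared norm is $2\pi\log\rho+O(1)$. Cauchy–Schwarz shows that the power dissipated there is at least $(1-o(1))\log\rho/(2\pi c_+)$.

In the annulus $U=\{2\rho<|z|<r/4\}$, the stream function $\psi'$ of the flow has period one. Hence
$$\lambda:=\log(r/8\rho)\le\int_U|\nabla\psi'_m|/|z| .$$
By Lemma 2(a), bad cells contribute only $O(\lambda/m)$ to $\int_U|z|^{-2}=2\pi\lambda$. Lemma 1 and (P1) then bound the right side by $(1+o(1))\sqrt{2\pi\lambda\,\mathcal E'}$, where $\mathcal E'$ is $\sigma$ times the power dissipated in $U^{5m}$. That power is thus at least $(1-o(1))\lambda/(2\pi\sigma)$.

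Both $\log\rho$ and $\lambda$ equal $(\frac12+o(1))\log\ell$, so
$$\frac1{\mathcal C}\ge\frac{1-o(1)}{4\pi}\Big(\frac1{c_+}+\frac1\sigma\Big)\log\ell .$$
Insert this in (11) and use $c_e\ge c_-$. As $\eta$ is arbitrary, the left inequality in (3) follows.

### F. A defect that fails

Put $a=(1-2\eta)\xi(\mathbf n)\ell$ and $\rho=\ell^{1/2}/\log\ell$. Take $R=\ell^{1+\gamma}$ and $m=R^{1/10}$ as in Lemma 5. Place the origin at the midpoint of a bond $e$, and consider three independent events.

1. In $B_{4\rho}$, a fixed dual staircase through $0$ follows the real axis within distance $2$. The bonds crossing it are removed, except $e$, which has conductance at most $c_-+\eta$. All other bonds in the disc have conductance at least $c_+-\eta$.
2. Outside this disc, cracks continue the two halves of the staircase to within distance $C$ of $\pm a$. They stay in a tube of width $C$ about $[-a,a]$.
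3. In $B_{2R}$, the bonds outside the disc and the tube form no crack of diameter above $(\log\ell)^2$. Every cell whose disc $\hat Q$ avoids these two regions is good.

The first event has probability $e^{-O(\rho^2)}=M^{-o(1)}$. The third has probability tending to one.

For the second, choose a large fixed $s$ and then a large fixed width. Dual nodes approximating successive multiples of $s\mathbf n$ are then connected inside the tube with probability at least $e^{-(1+\eta)s/\xi(\mathbf n)}$. Harris's inequality [11] gives the event probability at least $c\,e^{-2(1+\eta)a/\xi(\mathbf n)}$.

All three events therefore occur with probability at least $M^{-2+\eta}$. The sample contains $cM^2/R^2$ disjoint translates of $B_{3R}$. So the defect occurs somewhere, except with probability at most $\exp(-M^{\eta/2})$.

Center the coordinates on such a defect, set $\Phi(0)=0$, and let $j$ be the current in $e$. The stream function takes constant values $\psi_R$ and $\psi_L$ on the two arms, and $|\psi_R-\psi_L|=|j|$.

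*The neck.* Lemma 5 and (P4) give $\mathcal E(B_{5\rho})\le C\ell^2/\log\ell$. All bonds on either side of the staircase are present. On each side we can therefore choose two lattice arcs, with radii in $[\rho/4,\rho/2]$ and $[2\rho,3\rho]$, and a path joining them, along which $\phi$ has total variation $o(\ell)$. By the maximum principle, $\phi=\phi^\pm+o(\ell)$ between the arcs, with one constant $\phi^\pm$ for each side.

The resistance from an end of $e$ to radius $\rho$, within its own half-disc, is at most $(\log\rho+C)/(\pi(c_+-\eta))$. This follows from Thomson's principle, using the flow with stream function $\pi^{-1}\arg z$, made constant on each half of the staircase. Consequently
$$|\phi^+-\phi^-|\le|j|\Big(\frac{2\log\rho}{\pi(c_+-\eta)}+C\Big)+o(\ell).\tag{12}$$

*The surrounding medium.* Let
$$k(z)=\frac{a}{z\sqrt{z^2-a^2}},\qquad U=\{\rho\le|z|\le R/2,\ \operatorname{dist}(z,[-a,a])\ge10m\},$$
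where the square root is asymptotic to $z$ at infinity. We evaluate both sides of
$$\oint_{\partial U}k\,\Phi_m\,dz=2i\int_Uk\,\bar\partial\Phi_m .$$

The area integral is $o(\ell)$. In the undamaged part of $U$, we have $\|k\|_{L^2}=O(1)$ and $\|\nabla\Phi\|_{L^2}=o(\ell)$. Elsewhere, the third event and the argument for (5) give $\|\nabla\Phi\|_{L^2}\lesssim R$. A layer of width $Cm$ about $|z|=4\rho$ thus contributes $\lesssim R\sqrt{m/\rho}$. Beyond this layer all cells are good and $\|k\|_{L^2}\lesssim1$, so Lemma 1 bounds the rest by $\lesssim Rm^{-1/4}$.

By Lemma 3, the outer circle contributes $2\pi ia+o(\ell)$.

Traverse the inner boundary counterclockwise. On its two arcs of radius $\rho$, we have $k\,dz=\pm(1+O(\rho^2/a^2))\,d\arg z$. Since $|\Phi|\le CR$, these arcs contribute $\pi\sigma(\phi^+-\phi^-)+o(\ell)$ to the imaginary part.

There remain two curves, one around each arm. The function $k$ is purely imaginary on the slit. On the right curve $\Gamma$, direct integration gives
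$$\int_\Gamma|\operatorname{Re}(k\,dz)|\le C\big(m/\rho+\sqrt{m/a}\big),\qquad\int_\Gamma\operatorname{Im}(k\,dz)=2\log(a/\rho)+O(1).$$
The first bound makes the contribution of $\phi_m$ to the imaginary part $o(\ell)$. Every point $z$ of $\Gamma$ is within $Cm$ of the right arm, so $|\psi_m(z)-\psi_R|\le Cm\|\nabla\psi\|_{L^2(B_{Cm}(z))}$. Since $\|k\|_{L^2(\Gamma)}\le C\rho^{-1/2}$, replacing $\psi_m$ by $\psi_R$ costs at most $Cm^{3/2}R\rho^{-1/2}=o(\ell)$. The left curve is treated in the same way and has the opposite sign.

Taking imaginary parts, we arrive at
$$2\pi a=\pi\sigma(\phi^+-\phi^-)+(\psi_R-\psi_L)\big(2\log(a/\rho)+O(1)\big)+o(\ell).$$
Both $\log\rho$ and $\log(a/\rho)$ equal $(\frac12+o(1))\log\ell$. With (12), this yields
$$|j|\ge(1-o(1))\,\frac{2\pi a}{\big(1+\sigma/(c_+-\eta)\big)\log\ell}.$$
The voltage across $e$ is at least $|j|/(c_-+\eta)$, which proves the right inequality in (3).

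Finally, $\tau_M$ is always bounded by a constant, and the exceptional probabilities are at most $M^{-c}$. The bounds therefore pass to the mean. This completes the proof of the theorem. ∎

### G. The critical index and the kinds of damage

Let $\mathcal A(p)$ be either the upper or the lower limit of $\langle\tau_M\rangle\log M/\log\log M$. From (2), (3) and $0<\sigma\le c_+$, we obtain, for both samples and all $0<p<p_0$,
$$\frac{c_-}{2\sqrt2\,\pi}\ \le\ \xi(p)\,\mathcal A(p)\ \le\ \frac{\sqrt2\,c_-}{\pi}.\tag{13}$$
These constants do not depend on $p$. So $\mathcal A(p)=(p_0-p)^{t+o(1)}$ holds exactly when $\xi(p)=(p_0-p)^{-t+o(1)}$. In this sense
$$t=\nu .$$
The accepted value is $\nu=4/3$, proved for the triangular lattice in Ref. [18]. Our argument does not use this value. The conductivity enters only through the factor $1+\sigma/c_+$, which lies between one and two, so the conductivity index plays no role.

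For bus bars, the two sides of (3) differ by the factor $\xi^*/\xi\le\sqrt2$. This factor tends to one as $p\to0$. Indeed, a straight crack gives $1/\xi\le\log(1/p)$, while counting paths gives $1/\xi^*\ge\log(1/3p)$.

Finite-size scaling gives the same index by an elementary argument in the spirit of Ref. [7]. Take unit conductances and bus bars at $p=p_0$. No bond carries more than the total current, so $\tau_M\ge1/M$ whenever the sample conducts. Conversely, $M\tau_M$ is at most the number of bond-disjoint paths between the bars. Crossing estimates and the van den Berg–Kesten inequality give this number a geometric tail, uniformly in $M$. Thus $\langle\tau_M\rangle$ is of order $1/M$, and the ansatz $\langle\tau_M\rangle\sim M^{-t/\nu}$ again forces $t=\nu$.

Next, let the surviving conductances be uniform in $(1-\varepsilon,1+\varepsilon)$, with $\varepsilon<1$. The theorem applies with
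$$A=\frac{1-\varepsilon}{2\pi}\Big(1+\frac\sigma{1+\varepsilon}\Big).$$
Such disorder changes the amplitude and leaves the index unchanged. Normalizing by the yield current of the undiluted network introduces only a factor independent of $p$.

Last, suppose that the conductances, the thresholds, or both are reduced by a factor $1-\alpha p$, with $\alpha<2$. The yield current is multiplied by a power of this factor, which stays positive at $p_0$. Again $t=\nu$.

## IV. Conclusions

We have obtained the yield current of a diluted planar network at every dilution below threshold, including its amplitude. Equation (4) is asymptotically exact, and Eq. (3) covers the bus-bar geometry within a factor $\sqrt2$.

For fixed parameters, Eq. (1) behaves as a pure power of $\log M$, so it cannot hold for large networks. The same is true of the $1/\log M$ law of Ref. [4], although the index $\nu$ predicted there is correct. The changes of $t$ with conductance disorder $\varepsilon<1$ and with uniform degradation reported in Ref. [1] do not persist in the large-size amplitude.

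Several questions remain open. We take $M\to\infty$ before $p\to p_0$, and we do not describe the crossover at $M\approx\xi$. The proof does not cover anisotropic removal or the endpoint $\varepsilon=1$. An exact bus-bar amplitude at every $p$ would follow from a proof that the correlation length is largest along the lattice axes.

## References

1. J. S. Espinoza Ortiz and G. H. Gunaratne, *Critical indices of random planar electrical networks*, arXiv:cond-mat/0501257.
2. D. Samanta, B. K. Chakrabarti and P. Ray, *Classical and quantum breakdown in disordered materials*, arXiv:0805.3235.
3. S. Redner, *Fractal and multifractal scaling of electrical conduction in random resistor networks*, arXiv:0710.1105.
4. P. M. Duxbury, P. D. Beale and P. L. Leath, Phys. Rev. Lett. **57**, 1052 (1986); P. M. Duxbury, P. L. Leath and P. D. Beale, Phys. Rev. B **36**, 367 (1987).
5. Y. S. Li and P. M. Duxbury, Phys. Rev. B **36**, 5411 (1987).
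6. P. D. Beale and P. M. Duxbury, Phys. Rev. B **37**, 2785 (1988).
7. J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 133 (1986).
8. S. Armstrong and P. Dario, *Elliptic regularity and quantitative homogenization on percolation clusters*, arXiv:1609.09431.
9. P. Dario, *Optimal corrector estimates on percolation clusters*, arXiv:1805.00902.
10. C. Gu, *An efficient algorithm for solving elliptic problems on percolation clusters*, arXiv:1907.13571.
11. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
12. M. Schiffer, *On the subadditivity of the transfinite diameter*, Proc. Cambridge Philos. Soc. **37**, 373 (1941).
13. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992); T. Ransford, *Potential Theory in the Complex Plane* (Cambridge, 1995).
14. N. G. Makarov, Proc. London Math. Soc. **51**, 369 (1985).
15. R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, Duke Math. J. **7**, 312 (1940).
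16. M. Campanino, D. Ioffe and Y. Velenik, Ann. Probab. **36**, 1287 (2008).
17. R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier, J. Funct. Anal. **152**, 379 (1998).
18. H. Kesten, Commun. Math. Phys. **109**, 109 (1987); S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
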